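\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\begin{frontmatter}

\title{Bounded and unbounded solutions of the quantum harmonic oscillator with a localized potential in the resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu=\frac12(-\partial_x^2+x^2)u+V(t,x)u$, where $V$ is real, smooth, rapidly decreasing in $x$, and $2\pi p$-periodic in $t$. Such potentials are known to be harmless when they are small, analytic and have a typical nonresonant frequency. At resonance the known growth criteria do not apply, because the averaged symbol of order zero vanishes identically and the Floquet spectrum is pure point. We show that the Sobolev norms are governed by the next averaged coefficient,
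\[
\Phi_V(t)=\sum_{j=0}^{2p-1}\int_\R V(t+j\pi,x)\,dx .
\]
If $\Phi_V$ has no zero, all solutions are bounded in every Sobolev space. If $\Phi_V$ has zeros and they are simple, there is a solution with Schwartz initial value whose $\HH^s$ norm is of exact order $t^{(2s-1)/6}$ for every $s>1/2$, and no such solution grows faster. These two cases cover an open dense set of potentials, with no smallness assumption. In particular, the potential $\varepsilon e^{-x^2}\cos2t$ makes the energy grow like $t^{1/3}$ for every $\varepsilon\ne0$.
\end{abstract}

\begin{keyword}
Quantum harmonic oscillator; Resonant normal form; Growth of Sobolev norms; Boundedness
\end{keyword}
\end{frontmatter}

\section{Introduction}

In 1983, Enss and Veseli\'c \cite{EV} studied bound and propagating states of periodically driven quantum systems. Their work led to the question of whether the harmonic oscillator is stable under a time-dependent potential that is localized in space. The equation is
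\begin{equation}\label{equ}
i\partial_tu=H_0u+V(t,x)u,\qquad H_0=\tfrac12(-\partial_x^2+x^2),\qquad x\in\R .
\end{equation}
The $L^2$ norm $\|u\|$ is conserved. Transfer of energy to high modes is measured by the norms
\[
\|u\|_s=\|\Lambda^su\|,\qquad \Lambda=(2H_0)^{1/2}.
\]
We denote the corresponding spaces by $\HH^s$. Their intersection is the Schwartz space $\Sch$, and $\frac12\|u\|_1^2$ is the energy.

The nonresonant case is treated by KAM theory. Wang \cite{Wang} proved that the Floquet spectrum is pure point for a small quasi-periodically modulated Gaussian potential and a positive measure set of frequencies. Gr\'ebert and Thomann \cite{GT} obtained reducibility, and hence bounded Sobolev norms, for small analytic decaying potentials and most frequencies.

At resonance, growth has been obtained for perturbations that are not localized. Potentials that are linear or quadratic in $x$ are treated in \cite{GY,BGMR1,LZZ}. Delort \cite{Delort} constructed a periodic pseudodifferential perturbation of order zero with growth $t^{s/2}$. Maspero \cite{M1,M2} showed that this growth follows from a Mourre estimate for the resonant average, and that it is generic among perturbations of order zero; see \cite{LMR} for two dimensions. General upper bounds are given in \cite{MR,BGMR2}. Outside the periodic setting, Faou and Rapha\"el \cite{FR} obtained logarithmic growth in two dimensions with real smooth potentials that decay in time. Thomann \cite{Th} obtained polynomial growth with nonlocal perturbations that decay in time.

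In this paper $V$ is real, smooth and $T$-periodic in $t$, and every derivative of $V$ is $O(|x|^{-N})$ for all $N$. We call such a potential \emph{localized}. We assume the resonance condition $T\in2\pi\mathbb Q$. After replacing $T$ by a multiple, we have
\[
T=2\pi p,\qquad p\in\mathbb N .
\]
The results quoted above leave open whether a smooth solution can then have unbounded energy. Indeed, the average of $V$ along the classical orbits tends to zero at infinity, so the order-zero symbol used in \cite{M1,M2} vanishes identically. Moreover, the Floquet operator is a compact perturbation of $\pm1$. Its spectrum is therefore pure point, and no argument that produces continuous spectrum can succeed.

Define the discriminant function
\[
\Phi_V(t)=\sum_{j=0}^{2p-1}\int_\R V(t+j\pi,x)\,dx .
\]
It is $\pi$-periodic. Our main result is as follows.

\begin{theorem}\label{th}
Let $V$ be a localized $2\pi p$-periodic potential, and let $u(t)$ denote the solution of \eqref{equ} with $u(0)=u_0$.

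(1) If $\Phi_V$ has no zero, then $\|u(t)\|_s\le C_s\|u_0\|_s$ for all $s\ge0$ and $t\in\R$.

(2) If $\Phi_V(t_*)=0$ and $\Phi_V'(t_*)>0$ for some $t_*$, then there is $u_0\in\Sch$ such that, for every $s>1/2$,
\[
\|u(t)\|_s\ge c_s\,t^{(2s-1)/6}\qquad(t\ge1),
\]
with $c_s>0$. If $\Phi_V'(t_*)<0$, the corresponding bound holds for $t\le-1$.

(3) If all zeros of $\Phi_V$ are simple, then for every $u_0\in\Sch$ and $t\in\R$,
\[
\|u(t)\|_s\le C_s\|u_0\|_{s+2}\cdot
\begin{cases}
(1+|t|)^{(2s-1)/6},& s>1/2,\\
1,& 0\le s<1/2 .
\end{cases}
\]
If in addition $\Phi_V$ has a zero and $s>1/2$, then $\limsup_{t\to+\infty}t^{-(2s-1)/6}\|u(t)\|_s>0$ for all $u_0$ outside a proper closed subspace of $\Sch$.
\end{theorem}

The hypothesis of part (3) is open in $V$. It is also dense, by Sard's theorem, because adding a multiple of $e^{-x^2}$ to $V$ adds a constant to $\Phi_V$. Thus Theorem \ref{th} decides the boundedness problem, with the exact rate, for an open dense set of localized potentials of each resonant period.

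The strategy comes from the work of Liang and Li \cite{LL} on the classical asymmetric oscillator. When the first resonant discriminant vanishes identically, they continue the normal form at infinity. They show that a simple zero of the coefficient of $r^{-1/2}$, where $r$ is the action, produces an orbit with $r\sim ct^{2/3}$. This orbit lies on a one-dimensional invariant manifold, which they construct by summing from infinity. We show that the normal form of \eqref{equ} is an operator $Z$ whose principal symbol has the same form, $(2r)^{-1/2}W(\theta)$, where $W$ is $\Phi_V$ up to a reflection, a shift and a constant factor.

A wave function cannot remain on a single orbit, so a further argument is needed. We first replace the invariant manifold by a non-square-integrable state $w$ such that $Zw\in\Sch$. We then show that the Schwartz function $Zw$ has mass of order $\eta$ in the spectral window $|Z|\lesssim\eta$. This part of the solution follows the escaping manifold for a time of order $\eta^{-3}$. At time $t$ we can therefore take $\eta\approx t^{-1/3}$, and a mass of order $t^{-1/3}$ has reached the region $r\approx t^{2/3}$. This explains the exponent $(2s-1)/6$.

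Several tools are adapted from earlier work. The pseudodifferential normal form follows the scheme of \cite{Bam,BGMR2}. Lemma \ref{prop} is a minimal velocity estimate in the spirit of \cite{HSS}. Section 4 uses radial point estimates, introduced by Melrose \cite{Mel} and applied to operators of order zero in \cite{DZ}; see also \cite{CS}. Transport caused by a single critical energy in a pure point spectrum is known for random polymer models \cite{JSS}.

As an application we consider the modulated Gaussian
\begin{equation}\label{model}
V(t,x)=\varepsilon e^{-|x|^2}(\mu+\cos\omega t),\qquad\varepsilon\ne0,\quad\mu\in\R,\quad 0<\omega\in\mathbb Q .
\end{equation}

\begin{theorem}\label{th2}
(1) If $\omega$ is an even integer and $|\mu|<1$, then \eqref{equ} has a solution with $u_0\in\Sch$ such that, for every $s>1/2$,
\[
c_s\,t^{(2s-1)/6}\le\|u(t)\|_s\le C_s\,t^{(2s-1)/6}\qquad(t\ge1).
\]
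The same holds for the oscillator $\frac12(-\Delta+|x|^2)$ on $\R^3$.

(2) If $\omega$ is an even integer and $|\mu|>1$, or if $\omega$ is not an even integer and $\mu\neq0$, then every solution of \eqref{equ} with $u_0\in\HH^s$, $s\geq0$, is bounded in $\HH^s$.
\end{theorem}

As far as we know, these are the first examples of growth for the harmonic oscillator with a real, smooth, localized, time-periodic potential. Pure point spectrum was known to be compatible with unbounded moments \cite{RJLS} and with unbounded energy \cite{OS} in specially constructed models. Here it coexists with power-law energy growth on an open set of ordinary potentials. We do not treat the case in which $\Phi_V$ has zeros but none is simple. For \eqref{model}, this case consists of $|\mu|=1$ with $\omega$ even, and $\mu=0$ with $\omega$ not even.

Section 2 reduces \eqref{equ} to an autonomous equation. Section 3 constructs the unbounded solution. Section 4 contains the upper bounds, and Section 5 deals with \eqref{model}.

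\section{The normal form}

We use the Weyl quantization $\Op$. Put $\langle x\rangle=(1+x^2)^{1/2}$ and $\lambda=(1+x^2+\xi^2)^{1/2}$. Let $\mathfrak m$ be a finite sum of weights $\lambda^m\langle x\rangle^{m'}$. The class $S(\mathfrak m)$ and the Shubin class $\Gamma^m$ are defined, respectively, by
\[
|\partial_x^a\partial_\xi^bf|\le C_{ab}\,\mathfrak m\,\langle x\rangle^{-a}\lambda^{-b},
\qquad
|\partial_x^a\partial_\xi^bf|\le C_{ab}\,\lambda^{m-a-b}.
\]
They correspond to the H\"ormander metrics $\langle x\rangle^{-2}dx^2+\lambda^{-2}d\xi^2$ and $\lambda^{-2}(dx^2+d\xi^2)$. We need the following standard facts \cite[Sections 18.4--18.6]{Hor}, \cite[Chapter IV]{Shubin}. All bounds depend on finitely many seminorms of the symbols.

\begin{itemize}
\item[(W1)] The commutator of operators with symbols in $S(\mathfrak m)$ and $S(\mathfrak m')$ has its symbol in $S(\mathfrak m\mathfrak m'\lambda^{-1}\langle x\rangle^{-1})$. If $f\in\Gamma^m$ and $g\in\Gamma^{m'}$, then $\Op f\Op g$ has symbol $fg$ modulo $\Gamma^{m+m'-2}$, and $i[\Op f,\Op g]$ has symbol $\{f,g\}=f_\xi g_x-f_xg_\xi$ modulo $\Gamma^{m+m'-4}$.
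\item[(W2)] Symbols in $S(\lambda^m)$ give bounded operators $\HH^s\to\HH^{s-m}$, and $\Lambda^s\in\Op\Gamma^s$. Elliptic elements of $\Op\Gamma^m$ have parametrices, and series of decreasing order have asymptotic sums. An operator belongs to $\Op\Gamma^{-\infty}$ exactly when it is \emph{smoothing}, that is, bounded from $\HH^{-N}$ to $\HH^N$ for all $N$.
\item[(W3)] If $0\le f\in\Gamma^2$, then $\Op f\ge-C$ (the sharp G{\aa}rding inequality).
\item[(W4)] Conjugation by $e^{itH_0}$ rotates Weyl symbols exactly along the classical flow.
\end{itemize}

Since $V(t)$ is bounded on each $\HH^s$, equation \eqref{equ} has a propagator $U(t)$ from time $0$ to time $t$. Both $U(t)$ and its inverse are bounded on $\HH^s$, locally uniformly in $t$. Introduce polar coordinates by
\[
x=\rho\cos\theta,\qquad\xi=-\rho\sin\theta,\qquad r=\rho^2/2 .
\]
The flow of $H_0$ is $\theta\mapsto\theta+t$, and $\{f,g\}=f_rg_\theta-f_\theta g_r$.

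\begin{proposition}\label{nf}
Put $W(\theta)=T^{-1}\Phi_V(\frac\pi2-\theta)$. There exist a unitary operator $Y$, which is an automorphism of every $\HH^s$, and an operator $Z=\Op z$ with $z\in\Gamma^{-1}$ real, such that $U(T)=(-1)^pY^{-1}e^{-iTZ}Y$ and
\begin{equation}\label{simple}
z=\rho^{-1}W(\theta)+\rho^{-2}W_2(\theta)\mod\Gamma^{-3}\qquad(\rho\ge1),
\end{equation}
with $W_2$ smooth. Consequently,
\begin{equation}\label{equiv}
C_s^{-1}\|e^{-itZ}Yu_0\|_s\le\|u(t)\|_s\le C_s\|e^{-itZ}Yu_0\|_s\qquad(t\in\R).
\end{equation}
If $V$ is even in $x$, then $W_2=0$, and $Y$ and $Z$ commute with the reflection $x\mapsto-x$.
\end{proposition}

The operator $Z$ is compact and self-adjoint, so $U(T)$ has pure point spectrum. The rest of this section proves the proposition.

\step{Step 1: Symbol classes in polar coordinates.}
Let $\Sigma^m$ and $\PP^m$ be the spaces of smooth $T$-periodic functions of $t$ with values in $S(\lambda^m)$ and $S(\lambda^m+\lambda^{m+1}\langle x\rangle^{-2})$, respectively. Then $\Sigma^m\subset\PP^m\subset\Sigma^{m+1}$ and $V\in\PP^{-1}$. By (W1),
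\begin{equation}\label{comm}
i[\Op\PP^m,\Op\Sigma^{m'}]\subset\Op\PP^{m+m'-1}.
\end{equation}
A smooth function $f$ belongs to $S(\mathfrak m)$ if and only if
\begin{equation}\label{polar}
|(\rho\partial_\rho)^a\partial_\theta^bf|\le C_{ab}\,\mathfrak m\,(\rho/\langle x\rangle)^b\qquad(\rho\ge1).
\end{equation}
Both implications follow by induction from
\begin{gather*}
\rho\partial_\rho=x\partial_x+\xi\partial_\xi,\qquad\partial_\theta=\xi\partial_x-x\partial_\xi,\\
\rho^2\partial_x=x\,\rho\partial_\rho+\xi\partial_\theta,\qquad\rho^2\partial_\xi=\xi\,\rho\partial_\rho-x\partial_\theta .
\end{gather*}
Similarly, $f\in\Gamma^m$ means that $(\rho\partial_\rho)^a\partial_\theta^bf=O(\rho^m)$ for all $a,b$. The operator $\DD=\partial_t+\partial_\theta$ maps $\Sigma^m$ to $\Sigma^{m+1}$.

\step{Step 2: The homological equation.}
For $f\in\PP^m$ and $g\in\Gamma^m$, set
\[
[f](\rho,\theta)=\frac1T\int_0^Tf(\tau,\rho,\theta+\tau)\,d\tau,\qquad g^t(\rho,\theta)=g(\rho,\theta-t).
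\]

\begin{lemma}\label{hom}
If $f\in\PP^m$ is real, then $[f]\in\Gamma^m$, and there is a real $\chi\in\Sigma^m$ with $\DD\chi=[f]^t-f$.
\end{lemma}

\begin{proof}
We use the bound
\begin{equation}\label{mean}
\int_0^T\bigl(1+\rho\langle\rho\cos\tau\rangle^{-2}\bigr)\,d\tau\le C .
\end{equation}
By periodicity, $[f]=T^{-1}\int_0^Tf(\tau-\theta,\rho,\tau)\,d\tau$. Thus derivatives in $\theta$ fall on the time variable of $f$. Now \eqref{polar} and \eqref{mean} give $[f]\in\Gamma^m$.

The function $F=[f]^t-f\in\PP^m$ has zero mean along each line $\tau\mapsto(t+\tau,\rho,\theta+\tau)$. Hence
\[
\chi(t,\rho,\theta)=\frac1T\int_0^T\tau F(t+\tau,\rho,\theta+\tau)\,d\tau
\]
satisfies $\DD\chi=F$. By \eqref{mean}, $\partial_t^c(\rho\partial_\rho)^a\chi=O(\rho^m)$. Finally, $\partial_\theta\chi=F-\partial_t\chi$ and $1+\rho\langle x\rangle^{-2}\le C\rho/\langle x\rangle$ for $\rho\ge1$. Induction on $b$ gives \eqref{polar} for each $\partial_t^c\chi$, with $\mathfrak m=\lambda^m$.
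\end{proof}

\step{Step 3: Averaging to all orders.}
Let $\chi\in\Sigma^{-1}$ be real with $\DD\chi\in\PP^{-1}$, and put $X=\Op\chi$. The operator $X$ is bounded on every $\HH^s$, and hence so is $e^{i\tau X}$. By (W4), $i[H_0,X]=\Op\partial_\theta\chi$. The substitution $u=e^{iX(t)}u_1$ therefore replaces $V$ by
\[
V_\chi=e^{-iX}Ve^{iX}+\int_0^1e^{-i\tau X}\Op(\DD\chi)e^{i\tau X}\,d\tau .
\]
With $\ad A=i[A,X]$, Taylor's formula gives
\[
V_\chi\sim\sum_{l\ge0}\frac{\ad^lV}{l!}+\sum_{l\ge0}\frac{\ad^l\Op(\DD\chi)}{(l+1)!}.
\]
By \eqref{comm}, the terms with index $l$ have symbols in $\PP^{-1-2l}$, and the remainder after $l$ terms maps $\HH^s$ to $\HH^{s+2l}$. So $V_\chi=\Op f_\chi$ modulo a smoothing operator, uniformly in $t$, where $f_\chi\in\PP^{-1}$ is a real asymptotic sum of the series. The same series shows that, for $m\le-1$,
\begin{equation}\label{incr}
\chi'\in\Sigma^m,\ \DD\chi'\in\PP^m\quad\Longrightarrow\quad f_{\chi+\chi'}-f_\chi-\DD\chi'\in\PP^{m-2}.
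\end{equation}

Start with $g_0=V$. Suppose that $\chi_i$ and $z_i$ have been chosen for $i<j$, and that
\[
g_j:=f_{\chi_0+\dots+\chi_{j-1}}-(z_0+\dots+z_{j-1})^t\in\PP^{-1-2j}.
\]
Set $z_j=[g_j]\in\Gamma^{-1-2j}$. By Lemma \ref{hom}, choose $\chi_j\in\Sigma^{-1-2j}$ with $\DD\chi_j=z_j^t-g_j$. Then $g_{j+1}\in\PP^{-3-2j}$ by \eqref{incr}.

Let $\chi\sim\sum\chi_j$ and $z_*\sim\sum z_j$ be real asymptotic sums. For $j\geq1$, we may apply \eqref{incr} to $\chi'=\chi-\sum_{i<j}\chi_i$ with $m=-2j$. Since $j$ is arbitrary, $V_\chi-\Op z_*^t$ is smoothing. Also, $z_*=[V]$ modulo $\Gamma^{-3}$.

\step{Step 4: Removing the time dependence.}
Put $Z_*=\Op z_*$ and $u_1=e^{-itH_0}u_2$. By (W4),
\[
i\partial_tu_2=(Z_*+R(t))u_2,
\]
where $R(t)$ is smoothing. Let $M$ be the time-$T$ map of this equation, and set $Y=e^{-iX(0)}$. Then $M$ is unitary and $U(T)=(-1)^pY^{-1}MY$. By Duhamel's formula, $M-e^{-iTZ_*}$ is smoothing.

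Define $Z=iT^{-1}\log M$, with the argument taken in $(-\pi,\pi]$. This operator is self-adjoint, and $M=e^{-iTZ}$. For every $N$ there is a bounded function $h_N$ on the unit circle such that
\[
\log M=\sum_{l=1}^{2N-1}\frac{(-1)^{l-1}}l(M-1)^l+(M-1)^Nh_N(M)(M-1)^N .
\]
The last term maps $\HH^{-N}$ to $\HH^N$, because $M-1$ maps $\HH^s$ to $\HH^{s+1}$. In the finite sum, substitute the exponential series for $M$. The result is $-iTZ_*$ plus an operator that maps $\HH^{-N}$ to $\HH^N$. Hence $Z-Z_*$ is smoothing. Writing $t=jT+\tau$ with $0\le\tau<T$, we obtain \eqref{equiv}.

\step{Step 5: The leading coefficients.}
In the integral $[V]=T^{-1}\int_0^TV(\tau,\rho\cos(\theta+\tau))\,d\tau$, only neighbourhoods of the points $\tau_j=\frac\pi2+j\pi-\theta$ contribute modulo $\Gamma^{-\infty}$. Near $\tau_j$, use $x=\rho\cos(\theta+\tau)$ as the integration variable. With a smooth cutoff $\zeta_0$ that equals $1$ near $0$ and is supported in $(-\frac12,\frac12)$, we get
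\[
[V]=\frac1{T\rho}\sum_{j=0}^{2p-1}\int V\Bigl(\tau_j-(-1)^j\arcsin\frac x\rho,\ x\Bigr)\frac{\zeta_0(x/\rho)\,dx}{\sqrt{1-x^2/\rho^2}}\mod\Gamma^{-\infty}.
\]
Expanding in $x/\rho$ gives \eqref{simple}, with
\[
W_2(\theta)=-\frac1T\sum_{j=0}^{2p-1}(-1)^j\int x\,\partial_tV(\tau_j,x)\,dx .
\]
If $V$ is even in $x$, then $W_2=0$. In that case all the symbols above can be taken invariant under $(x,\xi)\mapsto(-x,-\xi)$. This proves Proposition \ref{nf}.\hfill\qedsymbol

\section{Unbounded solutions under a simple zero of $\Phi_V$}

In this section we assume that $\Phi_V(t_*)=0$ and $\Phi_V'(t_*)>0$. The other sign is handled by replacing $Z$ with $-Z$. Then $W$ has a zero with negative derivative. Conjugating $Z$ by a suitable $e^{i\theta_*H_0}$, we arrange that
\[
W(0)=0,\qquad\alpha:=-W'(0)>0 .
\]
The ray $\{x>0,\ \xi=0\}$ is then the escaping manifold of $\rho^{-1}W$. On it, $\partial_\xi(\rho^{-1}W)=\alpha x^{-2}$, so the time needed to reach the point $x$ is
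\[
y=x^3/(3\alpha).
\]
Conjugation by $e^{icx}$ replaces $z$ by $z(x,\xi+c)$. This preserves the form \eqref{simple} and changes $W_2(0)$ to $W_2(0)+c\alpha$. We may therefore also assume that $W_2(0)=0$. Both conjugations are automorphisms of every $\HH^s$.

Let $S^m$ be the space of functions on $\R$ with $|a^{(j)}(x)|\le C_j\langle x\rangle^{m-j}$ for all $j$, and let $D=-i\partial_x$. We write $q(x,D)$ for the left quantization of $q$.

\begin{lemma}\label{taylor}
Let $q\in\Gamma^k$ with $k\le0$, let $a\in S^m$, and let $N\ge1$. Then
\[
q(x,D)a-\sum_{l<N}\frac1{l!}\,\partial_\xi^lq(x,0)\,D^la\in S^{m+k-2N},
\]
and this function depends continuously on $q$ and $a$.
\end{lemma}

\begin{proof}
The difference is the oscillatory integral
\[
\frac1{2\pi}\iint e^{-ix'\xi}\,q_N(x,\xi)\,(D^Na)(x+x')\,dx'\,d\xi,
\]
where $q_N=\frac1{(N-1)!}\int_0^1(1-\tau)^{N-1}\partial_\xi^Nq(x,\tau\xi)\,d\tau$. All derivatives of $q_N$ are $O(\langle x\rangle^{k-N})$, and all derivatives of $D^Na$ are $O(\langle x\rangle^{m-N})$. Integration by parts in $x'$ and $\xi$ shows that all derivatives of the difference are $O(\langle x\rangle^{m+k-2N})$. Now apply this with an arbitrarily large $N'$ in place of $N$. Since the terms with $N\le l<N'$ belong to $S^{m+k-2N}$, the lemma follows.
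\end{proof}

The left symbol of $\Op b$, for $b\in\Gamma^k$, is $b+\frac1{2i}\partial_x\partial_\xi b$ modulo $\Gamma^{k-4}$. Hence
\begin{equation}\label{mult}
(\Op b)a-b(x,0)a\in S^{m-2}\qquad(b\in\Gamma^0,\ a\in S^m).
\end{equation}
On $x\ge1$, the function $\gamma(x)=z(x,0)$ is a real symbol of order $-3$, because $W(0)=W_2(0)=0$. Define
\[
La=-i\alpha x^{-2}a'+(i\alpha x^{-3}+\gamma)a .
\]
Lemma \ref{taylor} with $N=2$ gives
\begin{equation}\label{ZL}
(Z-L)a\in S^{m-4}\qquad(a\in S^m,\ \operatorname{supp}a\subset[1,\infty)),
\end{equation}
continuously in $a$. For such $a$, the lemma also shows that $Za$ and its derivatives decrease rapidly as $x\to-\infty$.

The next lemma constructs the state carried by the escaping manifold.

\begin{lemma}\label{state}
There is $w\in S^1$, supported in $[1,\infty)$, such that $|w(x)|/x\to1$ as $x\to+\infty$ and $f:=Zw\in\Sch$. Moreover,
\begin{equation}\label{res}
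\|(Z-i\eta)^{-1}f-e^{-\eta y}w\|\le C\eta^{-1/4}\qquad(0<\eta\le2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be real with $\psi'=x^2\gamma/\alpha$ on $x\geq1$. Then $e^{-i\psi}$ is a symbol of order $0$, and $L(xe^{-i\psi})=0$. Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $a_0=\zeta xe^{-i\psi}$. By \eqref{ZL}, $Za_0\in S^{-3}$.

Suppose that $e_j=Z(a_0+\dots+a_{j-1})\in S^{-2-j}$ for some $j\ge1$. We solve the next transport equation by integrating from infinity:
\[
a_j(x)=\frac i\alpha\,a_0(x)\int_x^\infty\tau e^{i\psi(\tau)}e_j(\tau)\,d\tau .
\]
Then $a_j\in S^{1-j}$ and $La_j=-e_j$ for $x\ge2$. By \eqref{ZL}, $e_{j+1}\in S^{-3-j}$. An asymptotic sum $w\sim\sum a_j$ has the first two properties.

Put $w_\eta=e^{-\eta y}w\in\Sch$. Since $y'=x^2/\alpha$, we have $Lw_\eta=e^{-\eta y}Lw+i\eta w_\eta$. Therefore
\[
(Z-i\eta)w_\eta-f=(Z-L)\bigl((e^{-\eta y}-1)w\bigr)+(e^{-\eta y}-1)Lw .
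\]
On $x\ge1$, the functions $\eta^{-3/4}(e^{-\eta y}-1)$ form a bounded family of symbols of order $9/4$. Also, $Lw\in S^{-3}$ by \eqref{ZL}. The right-hand side is thus $O(\eta^{3/4})$ in $S^{-3/4}\subset L^2$. Since $\|(Z-i\eta)^{-1}\|\le\eta^{-1}$, we obtain \eqref{res}.
\end{proof}

We now show that a state stays on the escaping manifold for a long time if $Z$ is small on it. Choose a smooth function $0\le\kappa(\theta)\le1$ with $\kappa=1$ near $0$. Take its support in a small interval around $0$, contained in $(-\frac\pi2,\frac\pi2)$, on which $-W'\ge\alpha/2$. In particular, $W\ne0$ on $\operatorname{supp}\kappa'$. With $\zeta$ as above and nondecreasing, set
\[
g_t=\zeta\Bigl(\frac{\rho^3}{\nu t}\Bigr)\kappa(\theta),\qquad G_t=\Op g_t,\qquad\nu=\frac{3\alpha}4 .
\]
For each $k\ge0$ and all large $t$, the symbols $t^{k/3}g_t$ are bounded in $\Gamma^k$. By (W1) and (W2),
\begin{equation}\label{G}
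\|G_tv\|\le C_st^{-s/3}\|v\|_s\quad(s\ge0),\qquad\|[Z,G_t]\|\le Ct^{-1}.
\end{equation}

\begin{lemma}\label{prop}
Let $t_0$ be large, let $v\in L^2$, and put $v(t)=e^{-i(t-t_0)Z}v$. Then for $t\ge t_0$,
\[
\langle G_tv(t),v(t)\rangle\ge\langle G_{t_0}v,v\rangle-Ct^{2/3}\|Zv\|^2-Ct_0^{-1/3}\|v\|^2,
\]
where $C$ does not depend on $t_0$, $t$ or $v$.
\end{lemma}

\begin{proof}
The derivative of the left-hand side is $\langle(\partial_tG_t+i[Z,G_t])v(t),v(t)\rangle$. The symbols $t^{4/3}g_t$ are bounded in $\Gamma^4$. By (W1) and \eqref{simple}, $i[Z,G_t]$ therefore differs from $\Op\{\rho^{-1}W,g_t\}$ by $O(t^{-4/3})$ in norm. With $\sigma=\rho^3/(\nu t)$, direct computation gives
\[
\partial_tg_t+\{\rho^{-1}W,g_t\}=b_t+(\rho^{-1}W)^2d_t,
\]
where
\[
b_t=\frac{\kappa\,\zeta'(\sigma)}t\Bigl(-\frac{3W'}\nu-\sigma\Bigr),\qquad d_t=-\frac{\zeta(\sigma)\kappa'}{\rho W}.
\]
On the support of $b_t$ we have $\sigma\le2\le-3W'/\nu$, so $b_t\ge0$. The symbols $t^{5/3}b_t$ are bounded in $\Gamma^2$. By (W3), $\Op b_t\ge-Ct^{-5/3}$.

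The symbols $t^{1/3}d_t$ and $t^{4/3}d_t$ are bounded in $\Gamma^0$ and $\Gamma^3$, respectively. Hence $\|\Op d_t\|\le Ct^{-1/3}$, and
\[
\|\Op((\rho^{-1}W)^2d_t)-Z(\Op d_t)Z\|\le Ct^{-4/3}.
\]
Since $\|v(t)\|$ and $\|Zv(t)\|$ are conserved, the derivative is at least $-Ct^{-1/3}\|Zv\|^2-Ct^{-4/3}\|v\|^2$. Integration in $t$ completes the proof.
\end{proof}

\step{Proof of part (2) of Theorem \ref{th}.}
By \eqref{equiv}, it suffices to bound $\|e^{-i\tau Z}f\|_s$ from below for large $\tau$, with $f$ as in Lemma \ref{state}.

\step{Step 1: The low-energy part of $f$.}
For small $\eta>0$, define
\[
Q_\eta=\eta\bigl((Z-i\eta)^{-1}-(Z-2i\eta)^{-1}\bigr),\qquad v=Q_\eta f .
\]
Then $\|Q_\eta\|\le3/2$. We have $\|e^{-\eta y}w\|\le C\eta^{-1/2}$, so \eqref{res} gives $\|(Z-i\eta)^{-1}f\|\le C\eta^{-1/2}$. Moreover,
\[
Zv=i\eta^2\bigl((Z-i\eta)^{-1}-2(Z-2i\eta)^{-1}\bigr)f .
\]
It follows that
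\begin{equation}\label{vsize}
\|v\|\le C\eta^{1/2},\qquad\|Zv\|\le C\eta^{3/2}.
\end{equation}

By \eqref{res}, $v=a+O(\eta^{3/4})$ in $L^2$, where $a=\eta(e^{-\eta y}-e^{-2\eta y})w$. Take $t_0=1/\eta$. The functions $a/\eta$ are bounded in $S^1$, so \eqref{mult} gives $G_{t_0}a=g_{t_0}(x,0)a+O(\eta)$ in $L^2$. Since $|w|^2dx=(\alpha+o(1))\,dy$ as $x\to+\infty$, we find
\begin{equation}\label{start}
\langle G_{t_0}v,v\rangle=(c_0+o(1))\eta,\qquad c_0=\alpha\int_0^\infty\zeta(4\tau)(e^{-\tau}-e^{-2\tau})^2\,d\tau>0 .
\end{equation}

\step{Step 2: Propagation.}
Given a large $\tau$, put $\eta=(\delta/\tau)^{1/3}$ and $t=t_0+\tau$, where $\delta>0$ is a small constant. Then $\tau\le t\le2\tau$ and $v(t)=Q_\eta e^{-i\tau Z}f$. Lemma \ref{prop}, \eqref{vsize} and \eqref{start} yield
\[
\langle G_tv(t),v(t)\rangle\ge\bigl(c_0-C\delta^{2/3}-o(1)\bigr)\eta .
\]
Fix $\delta$ so that $C\delta^{2/3}\le c_0/4$. Dividing by $\|v\|$, we obtain for all large $\tau$
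\begin{equation}\label{mass}
\|G_tQ_\eta e^{-i\tau Z}f\|\ge c\eta^{1/2}.
\end{equation}

\step{Step 3: Removing the energy cutoff.}
We have $[G_t,(Z-i\eta)^{-1}]=(Z-i\eta)^{-1}[Z,G_t](Z-i\eta)^{-1}$. By \eqref{G},
\[
\|[G_t,Q_\eta]\|\le C\eta^{-1}t^{-1}\le C\eta^2 .
\]
Hence \eqref{mass} implies $\|G_te^{-i\tau Z}f\|\ge c'\eta^{1/2}$. Using \eqref{G} once more,
\[
\|e^{-i\tau Z}f\|_s\ge c_s\,t^{s/3}\eta^{1/2}\ge c_s'\,\tau^{(2s-1)/6}.
\]
The function $f$ does not depend on $\tau$ or $s$. On a bounded time interval, the bound follows from conservation of the $L^2$ norm.\hfill\qedsymbol

\section{Upper bounds under nondegenerate $\Phi_V$}

In this section all zeros of $\Phi_V$ are simple, so that $W^2+W'^2>0$. Our aim is to show that a Schwartz function has mass $O(\eta)$ in the spectral window $0<|Z|\le\eta$.

We use the following increasing weights on $\rho\ge1$:
\[
\text{(a)}\ \ h=-\rho^{-1/2},\ \ \sigma=-\tfrac12;\qquad
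\text{(b)}\ \ h=\rho^\sigma(1+\rho/R)^{-\sigma},\ \ \sigma>0,\ R\ge1 .
\]
In case (b), $h'=\sigma\rho^{\sigma-1}(1+\rho/R)^{-\sigma-1}$. Define
\[
b=\bigl(\rho^{-2}h'(W^2+W'^2)\bigr)^{1/2},\qquad e=\rho^{-1}h'W-\rho^{-2}hW''.
\]
A direct computation gives $b^2=\{\rho^{-1}W,-hW'\}+\rho^{-1}We$. Let $B$, $A$ and $F$ be the Weyl quantizations of $\zeta(\rho)b$, $-\zeta(\rho)hW'$ and $\zeta(\rho)e$. Their symbols are bounded in $\Gamma^{(\sigma-3)/2}$, $\Gamma^\sigma$ and $\Gamma^{\sigma-2}$, uniformly in $R$. By (W1) and \eqref{simple},
\begin{equation}\label{identity}
B^2=i[Z,A]+ZF+K,
\end{equation}
where the symbol of $K$ is bounded in $\Gamma^{\sigma-4}$, uniformly in $R$.

For fixed $R$ we have $A\in\Op\Gamma^0$ and $F\in\Op\Gamma^{-2}$. Hence, for $u\in L^2\cap\HH^{(\sigma-4)/2}$,
\begin{equation}\label{apriori}
\|Bu\|^2\le C_R\|Zu\|\,\|u\|+C\|u\|_{(\sigma-4)/2}^2,
\end{equation}
with $C$ independent of $R$. In case (a), $B$ is elliptic of order $-7/4$. In case (b), as $R\to\infty$, the symbol of $B$ converges boundedly to an elliptic symbol of order $(\sigma-3)/2$.

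\begin{lemma}\label{kernel}
If $u\in\HH^{-3/2}$ and $Zu=0$, then $u\in\Sch$.
\end{lemma}

\begin{proof}
Suppose that $u\in\HH^s$ with $s\ge-3/2$. Use \eqref{identity} in case (b), with $\sigma=2s+4$. For fixed $R$, every term has order at most $-3$, so it can be paired with $u$. We have $\langle ZFu,u\rangle=\langle Fu,Zu\rangle=0$.

Let $A_l$ be obtained by multiplying the symbol of $A$ by $1-\zeta(\rho/l)$. Since $A_l$ is smoothing and $Zu=0$, we have $\langle[Z,A_l]u,u\rangle=0$. The operators $[Z,A_l]$ are uniformly bounded from $\HH^{-3/2}$ to $\HH^{3/2}$, and they converge to $[Z,A]$ on $\Sch$. Hence $\langle[Z,A]u,u\rangle=0$.

Thus $\|Bu\|^2\le C\|u\|_s^2$, uniformly in $R$. Letting $R\to\infty$ and using ellipticity, we get $u\in\HH^{s+1/2}$. Iteration proves the lemma.
\end{proof}

\begin{lemma}\label{nash}
If $u\in L^2$ is orthogonal to $\ker Z$, then $\|u\|_{-7/4}^2\le C\|Zu\|\,\|u\|$.
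\end{lemma}

\begin{proof}
Otherwise there are $u_n\perp\ker Z$ with $\|u_n\|_{-7/4}=1$ and $\|Zu_n\|\|u_n\|\to0$. A subsequence converges to some $u$, weakly in $\HH^{-7/4}$ and strongly in $\HH^{-9/4}$. Since $\|Zu_n\|^2\le\|Z\|\|Zu_n\|\|u_n\|\to0$, we have $Zu=0$.

Case (a) of \eqref{apriori} and ellipticity give $1\le o(1)+C\|u_n\|_{-9/4}^2$. So $u\ne0$. Case (b) with $\sigma=1/2$ gives $\|Bu\|\le\liminf\|Bu_n\|\le C$ for every $R$. Letting $R\to\infty$, we obtain $u\in\HH^{-5/4}$.

By Lemma \ref{kernel}, $u\in\Sch\cap\ker Z$. But then $\|u\|^2=\lim\langle u_n,u\rangle=0$, a contradiction.
\end{proof}

\step{Proof of part (3) of Theorem \ref{th}.}
By \eqref{equiv}, it suffices to estimate $e^{-itZ}\varphi$ for $\varphi\in\Sch$. Let $P_0$ be the orthogonal projection onto $\ker Z$. By Lemma \ref{kernel} and the closed graph theorem, $P_0$ is bounded from $L^2$ to every $\HH^s$. The component $P_0\varphi$ is stationary, so we may assume that $P_0\varphi=0$. We also normalize $\|\varphi\|_{s+2}\le1$.

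\step{Step 1: The mass near zero energy.}
Put $\varphi_\eta=\mathbf 1_{[-\eta,\eta]}(Z)\varphi$. Lemma \ref{nash} gives
\[
\|\varphi_\eta\|^2=\langle\varphi_\eta,\varphi\rangle\le\|\varphi_\eta\|_{-7/4}\|\varphi\|_{7/4}\le C\eta^{1/2}\|\varphi_\eta\|.
\]
Therefore
\begin{equation}\label{window}
\|\varphi_\eta\|\le C\eta^{1/2}.
\end{equation}

\step{Step 2: Energies larger than $\eta$.}
Suppose that $v$ has spectral support in $\delta/2<|Z|\le\delta$. For an integer $n\ge0$, the operator $Z^n$ maps $L^2$ to $\HH^n$, so $\|v\|_n\le C_n\delta^{-n}\|v\|$. By interpolation, $\|v\|_s\le C_s\delta^{-s}\|v\|$ for all $s\ge0$.

Apply this to the dyadic spectral pieces of $e^{-itZ}\varphi$. By \eqref{window}, the piece of size $\delta$ has $\HH^s$ norm at most $C\delta^{1/2-s}$. For $s<1/2$ these bounds are summable, which proves the assertion in that range. For $s>1/2$ they give
\begin{equation}\label{high}
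\|e^{-itZ}(\varphi-\varphi_\eta)\|_s\le C\eta^{1/2-s}\qquad(t\in\R,\ 0<\eta\le1).
\end{equation}
Taking $t=0$, we also get $\|\varphi_\eta\|_s\le C\eta^{1/2-s}$.

\step{Step 3: Energies at most $\eta$.}
Let $v(t)=e^{-itZ}\varphi_\eta$, and suppose first that $s\ge3/2$. The commutator $[Z,\Lambda^{2s}]$ has order $2s-3$. Hence
\[
\Bigl|\frac d{dt}\|v\|_s^2\Bigr|\le C\|v\|_{s-3/2}^2\le C\|v\|_s^{2-3/s}\|v\|^{3/s}.
\]
Integration gives $\|v(t)\|_s\le C(\|\varphi_\eta\|_s+|t|^{s/3}\|\varphi_\eta\|)$. With $\eta=(1+|t|)^{-1/3}$, this becomes
\[
\|v(t)\|_s\le C\eta^{1/2-s}.
\]
For $1/2<s<3/2$, the same bound follows by interpolating between \eqref{window} and the case $s=3/2$, which uses only $\|\varphi\|_{7/4}$. Together with \eqref{high}, this proves the upper bound.

Finally, fix $s>1/2$. The data $u_0\in\Sch$ with $\|u(t)\|_s=o(t^{(2s-1)/6})$ as $t\to+\infty$ form a subspace, which is closed by the upper bound. If the periodic function $\Phi_V$ has zeros and all are simple, then it has one with positive derivative. By part (2), the subspace is proper.\hfill\qedsymbol

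\step{Proof of part (1) of Theorem \ref{th}.}
If $W$ has no zero, then $Z$ is self-adjoint and elliptic of order $-1$. Its kernel is a finite-dimensional subspace of $\Sch$, and $Z+P_0$ is an isomorphism from $\HH^s$ to $\HH^{s+1}$ for every $s$. For an integer $n\ge0$, the norm $\|(Z+P_0)^{-n}\cdot\|$ is therefore equivalent to $\|\cdot\|_n$. It is conserved by $e^{-itZ}$. Interpolation and \eqref{equiv} complete the proof.\hfill\qedsymbol

\section{Application}

We now apply Theorem \ref{th} to the potential \eqref{model}.

\step{Proof of Theorem \ref{th2}.}
Choose $p\in\mathbb N$ with $p\omega\in\mathbb N$. The sum $\sum_{j=0}^{2p-1}e^{ij\pi\omega}$ equals $2p$ if $\omega$ is an even integer, and it vanishes otherwise. Hence
\[
\Phi_V(t)=2p\sqrt\pi\,\varepsilon\cdot
\begin{cases}
\mu+\cos\omega t,&\omega\in2\mathbb N,\\
\mu,&\omega\notin2\mathbb N .
\end{cases}
\]
Under the hypotheses of part (2), $\Phi_V$ has no zero, and Theorem \ref{th}(1) applies. If $\omega\in2\mathbb N$ and $|\mu|<1$, then $\Phi_V$ has zeros and all are simple. Parts (2) and (3) of Theorem \ref{th} give the two-sided bound in dimension one.

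For dimension three, the map $u\mapsto\sqrt{2\pi}\,x\,u(|x|)$ is unitary from the radial functions on $\R^3$ onto the odd functions on $\R$. It intertwines the two oscillators and the two potentials, and hence preserves all the norms $\|\cdot\|_s$. It therefore suffices to find an odd solution of \eqref{equ} that satisfies the lower bound.

Write $\check f(x)=f(-x)$. Since $V$ is even, $Y$ and $Z$ commute with the reflection, and $W_2=0$. So the conjugation by $e^{icx}$ in Section 3 is not needed, while $e^{i\theta_*H_0}$ commutes with the reflection. In the proof of Theorem \ref{th}(2), replace $f$ by $f-\check f$. Then $v$ and $a$ become $v-\check v$ and $a-\check a$, and \eqref{vsize} remains true. Formula \eqref{start} is unchanged, because $\check a$ is supported in $x<0$, where $g_{t_0}(x,0)=0$. Steps 2 and 3 of that proof use only \eqref{vsize} and \eqref{start}. They now produce an odd solution with the required growth.\hfill\qedsymbol

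\section*{Data availability}
This work is purely theoretical and involves no data.

\end{document}
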